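\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\n{\mathfrak n}
\def\z{\mathfrak z}
\def\gb{\mathfrak b}
\def\gl{\mathfrak l}
\def\gm{\mathfrak m}
\def\cA{\mathcal A}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cU{\mathcal U}
\def\bU{\mathbf U}
\def\X{\mathbb X}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title[Conjugacy in positive characteristic]{Conjugacy of Cartan subalgebras of Kac--Moody Lie algebras in positive characteristic}
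\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the characteristics in which the Peterson--Kac conjugacy theorem holds for affine Kac--Moody Lie algebras. We also treat every symmetrizable Kac--Moody Lie algebra in characteristic $p\geq 5$, and every symmetric one in any characteristic $p>0$. For these, all tori are conjugate into the standard Cartan subalgebra if and only if $p$ divides no dual label of an affine subdiagram. In particular, conjugacy of tori always holds for $p\geq 7$.
\end{abstract}

\maketitle

\section{Introduction}

In characteristic $0$ a symmetrizable Kac--Moody Lie algebra has essentially one Cartan subalgebra. Peterson and Kac \cite{PK}, extending a classical theorem of Chevalley, proved that its maximal ad-diagonalizable subalgebras (MADs) are all conjugate. For affine algebras, Chernousov, Egorov, Gille and Pianzola \cite{CEGP} deduced this from the theory of torsors over Laurent polynomial rings developed in \cite{CGP}. Their approach has since been carried over to Cartan subalgebras of extended affine Lie algebras \cite{CNPY}, where arbitrary MADs need not be conjugate \cite{Ya}.

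We study the question over an algebraically closed field of characteristic $p>0$. There conjugacy is known for maximal tori in Lie algebras of algebraic groups \cite{Hu}, and for Cartan subgroups of Kac--Moody groups \cite{Re}. The latter does not settle the Lie algebra problem, since a torus of a restricted Lie algebra corresponds only to an infinitesimal group.

For the affine algebra of type $X_N^{(m)}$ we prove that the main theorem of \cite{CEGP} holds exactly when $p$ is not in the following table (Theorem~\ref{affine}).
\[
\begin{array}{l|l}
A_N^{(m)} & p\mid m(N+1)\\
B_N^{(1)},\ C_N^{(1)},\ D_N^{(1)},\ D_N^{(2)},\ G_2^{(1)} & p=2\\
F_4^{(1)},\ E_6^{(1)},\ E_7^{(1)},\ E_6^{(2)},\ D_4^{(3)} & p=2,3\\
E_8^{(1)} & p=2,3,5
\end{array}
\]
For a general symmetrizable algebra we show that affine subdiagrams are the only obstruction to conjugacy of tori, provided that $p\geq5$ or the Cartan matrix is symmetric (Theorem~\ref{main}). Thus every torus is conjugate into the standard Cartan subalgebra when $p\geq7$, whatever the rank and the root lengths. For $p=5$ this holds if and only if there is no subdiagram $E_8^{(1)}$. In indefinite type the same criterion applies to MADs if $p$ exceeds the absolute values of the off-diagonal entries of the Cartan matrix (Corollary~\ref{indefinite}). For instance, the Peterson--Kac theorem holds for $E_{10}$ if and only if $p\geq7$. We do not obtain a criterion for non-symmetric indefinite types when $p=2,3$, although a single toral element is conjugate into the Cartan subalgebra in every characteristic.

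The proof first finds a zero, on the flag variety, of any element with $y^{[p]}=0$. This is an argument in the style of Smith theory, applied to the Cousin complex of Kempf and Kumar \cite{Ke2,Ku}. In affine type the statement is close to Gille's theorem on unipotent elements \cite{Gi}. We pass from tori to nilpotent elements by optimizing a filtration, an idea taken from \cite{Ke1,MP}. A variant of the Mumford--Brion description of moment polytopes \cite{Br} then places a minimal counterexample either in an affine subalgebra or over an anisotropic hyperbolic lattice. The first case is governed by Steinberg's torsion primes \cite{St}. In the second the lattice has rank at most $4$, and a direct computation excludes it.

\section{Kac--Moody Lie algebras in characteristic $p$}\label{setup}

\noindent
{\bf General case.} Let $k$ be algebraically closed of characteristic $p>0$, and let $A=(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix. Fix a lattice $Y$ in which the simple coroots $h_i$ are part of a basis, together with linearly independent simple roots $\alpha_i\in Y^*$. We write $Q$, $\Delta$, $W$ for the root lattice, the root system and the Weyl group \cite{Kac}. The invariant form is integral on $Q$, and we put $\nu^2=(\nu,\nu)$. If $A$ is symmetric we take $\alpha_i^2=2$.

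Let $\cU_\Z$ be Tits's divided power form of the enveloping algebra of the complex Kac--Moody algebra $\g_{\mathbb C}$ \cite{Ti,Mar}. Our Lie algebra is
\[
\g=(\g_{\mathbb C}\cap\cU_\Z)\otimes k=\n^-\oplus\h\oplus\n^+\subset\cU=\cU_\Z\otimes k,\qquad \h=Y\otimes k .
\]
It is graded by $Q$, and restricted under the $p$-th power of $\cU$. Real root vectors satisfy $e_\beta^{[p]}=0$. We put $\gb^\pm=\h\oplus\n^\pm$. Conjugacy refers to the Kac--Moody group $G$, generated by $T=Y\otimes k^\times$ and the real root elements $x_\beta(a)$. For $w\in W$ let $\Delta_w=\Delta^+\cap w\Delta^-$, and let $U_w^\pm$ be the unipotent subgroup with roots $\pm\Delta_w$.

An element $x$ is {\it toral} if $x^{[p]}=x$. A {\it torus} is an abelian subalgebra spanned by finitely many toral elements. Equivalently, it is a finite dimensional abelian restricted subalgebra with injective $p$-map. A subalgebra is {\it diagonalizable} if $\g$ is the sum of its weight spaces; it is then abelian. Tori are diagonalizable. In the Lie algebra of a linear algebraic group, every element is tangent to a Borel subgroup \cite[14.25]{Bo}, and every torus is tangent to a maximal torus \cite[\S13]{Hu}.

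If $v$ is a vector in a $T$-module, $\supp v$ is the set of weights of its nonzero components, and $\cP(v)$ is the convex hull of this set. We call $\lambda\in Y\otimes\mathbb Q$ {\it spherical} if it lies in the interior of the Tits cone. Giving $\g_\beta$ the degree $\beta(\lambda)$, we then have only finitely many roots in any bounded range of degrees, and positive imaginary roots have positive degree. The roots of degree $0$ are those of a reductive subgroup $L_\lambda\supset T$. For a torus $\z\subset\h$, its connected centralizer $L_\lambda^{\z}$ is the subgroup whose roots are those vanishing on $\z$.

\begin{lemma}\label{prenil}
Let $\lambda$ be spherical and $\Psi$ a set of roots of degree $1$. The following are equivalent:

{\rm (a)} $\Psi\subset w\Delta^-$ for some $w\in W$;

{\rm (b)} no sum of elements of $\Psi$ is an imaginary root;

{\rm (c)} $\nu^2>0$ for all $\nu$ in the convex hull of $\Psi$.
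\end{lemma}

We call such a set {\it prenilpotent}.

\begin{proof}
Since $W$ preserves the positive imaginary roots, (a) implies (b). Assume (b). Write a nonzero $\nu\in\mathbb N\Psi$ as a sum of as few roots of $\mathbb N\Psi$ as possible. They are real and have pairwise nonnegative products, so $\nu^2>0$. A rational quadratic form attains its minimum on a rational polytope at a rational point, and (c) follows.

The cone dual to the Tits cone is $\bigcap_w w(\sum_i\R_{\geq0}\alpha_i)$. If $\nu$ lies in it and $\nu^2>0$, then $(\nu,\alpha_i)\geq\nu^2/\hgt\nu$ for some $i$. Successive simple reflections would then lower the height by amounts bounded away from $0$, which is impossible. So under (c) the convex hull of $\Psi$ misses this cone. Hence some element of the Tits cone is negative on $\Psi$, which gives (a).
\end{proof}

\noindent
{\bf Affine case.} Let $J\subset I$ be a subdiagram of type $X_N^{(m)}$. Its labels and dual labels are given by $\delta=\sum a_j\alpha_j$ and $c=\sum a_j^\vee h_j$. Let $\g_J$ be the span of the $h_j$, $j\in J$, and the root spaces of $J$. Put $\cL=\g_J/kc$ and $R=k[t^{\pm1}]$. The integral bases of Garland and Mitzman \cite{Ga,Mi} give the following description.

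The algebra $\cL$ is a Lie algebra over $R$, free of finite rank. The element $t$ has weight $m\delta$, and $te_\beta=\pm e_{\beta+m\delta}$; all this holds already over $\Z$. If $p\neq m$, then $\cL$ is the fixed algebra in $\dot\g\otimes k[s^{\pm1}]$, $s^m=t$, of the usual automorphism $\hat\sigma$ of order $m$. Here $\dot\g$ is the Lie algebra of the simply connected group $\dot G$ of type $X_N$, and $\hat\sigma$ combines a diagram automorphism $\sigma$ with multiplication of $s$ by a root of unity. When $A$ itself is affine we take $Y=\bigoplus\Z h_j\oplus\Z d$ with $d=s\,\partial/\partial s$, as in \cite{CEGP}.

We call $p$ {\it admissible} for $A$ if it divides no dual label of any affine subdiagram. By the tables in \cite{Kac}, a subdiagram $X_N^{(m)}$ excludes exactly the prime $m$, if $m>1$, and the torsion primes of $\dot G$. These are the primes occurring in the torsion of the quotient of the coroot lattice by the coroot lattice of a closed subsystem \cite[\S1]{St}. There are none in types $A$ and $C$. They are $2$ in types $B$, $D$, $G_2$; $2,3$ in types $F_4$, $E_6$, $E_7$; and $2,3,5$ in type $E_8$.

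\section{A resolution of the trivial module}

Let $\bU$ be the pro-unipotent group scheme whose coordinate ring is the graded dual of $\cU^+$, and let $\X$ be Kashiwara's thick flag scheme \cite{Kas}. The following facts hold in every characteristic; see \cite[\S1]{Kat}, where the signs are opposite to ours, and \cite[Ch.~8]{Mar}.

\smallskip\noindent
(X1) The groups $G$ and $\bU$ act on $\X$, and the restricted Lie algebra $\g$ acts by vector fields. There is a base point $o$ such that, for $g\in G$, the elements vanishing at $go$ are those of $g\gb^-$.

\smallskip\noindent
(X2) $\X$ is the disjoint union of the cells $C_w=\bU wo$, and $\overline{C_w}=\bigcup_{v\geq w}C_v$. The cell $C_w$ is closed in the affine open set $\Omega_w=wC_1$. Let $\bU^w\subset\bU$ be the subgroup with roots $\Delta^+\setminus\Delta_w$. Acting on $wo$ gives isomorphisms
\[
\bU^w\simeq C_w,\qquad U_w^-\times\bU^w\simeq\Omega_w\simeq\bU^w\times U_w^- .
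\]

\smallskip\noindent
(X3) The Schubert varieties $X_v=\overline{U_v^-vo}$ are projective and stable under $T$ and the negative root groups. Their directed union $Go$ is dense in $\X$. One has $H^0(X_v,\cO)=k$ and $H^i(X_v,\cO)=0$ for $i>0$ \cite[Th\'eor\`eme 3]{Mat}.

\smallskip
Filtering $\X$ by the codimension of the cells, we obtain the Cousin complex of $\g$-modules
\[
C^n=\bigoplus_{\ell(w)=n}H^n_{C_w}(\Omega_w,\cO)
=\bigoplus_{\ell(w)=n}k[\bU^w]\otimes H^n_{\{1\}}(U_w^-,\cO).
\]
The last factor has a basis of monomials in which every root coordinate has negative exponent. So the weights of the summand indexed by $w$ lie in $-\sum_{\beta\in\Delta_w}\beta-Q^+$, and have finite multiplicity.

\begin{proposition}
The sequence $0\to k\to C^0\to C^1\to\cdots$ is exact.
\end{proposition}
\begin{proof}
We have $X_v\cap\Omega_w\simeq U_w^-\times(X_v\cap C_w)$. The local cohomology of $\cO_{X_v}$ along $X_v\cap C_w$ is therefore concentrated in degree $\ell(w)$. Hence the Cousin complex $C_v^\bullet$ of $X_v$ computes $H^*(X_v,\cO)=k$. Its terms arise from those of $C^\bullet$ on replacing $k[C_w]$ by $k[X_v\cap C_w]$.

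By density, the ideals of $X_v\cap C_w$ in $k[C_w]$ decrease to $0$ as $v$ grows. A given weight involves only finitely many $w$ and finitely many weight spaces of each $k[C_w]$. So $C^\bullet\to C_v^\bullet$ is an isomorphism in that weight for large $v$.
\end{proof}

\begin{corollary}\label{ext}
Let $\lambda$ be dominant, and let $H$ be a subalgebra of the restricted enveloping algebra $u(\n^+)$, graded by $\lambda$. Suppose that $\Ext^j_H(k,C^n)=0$ for all $j>0$ and all $n$. If $\Ext_H^n(k,k)$ is nonzero in degree $-e$, then $e\geq\sum_{\beta\in\Delta_w}\beta(\lambda)$ for some $w$ of length $n$.
\end{corollary}
\begin{proof}
The group $\Ext_H^n(k,k)$ is a graded subquotient of $C^n$.
\end{proof}

\section{Nilpotent and toral elements}

Let $\z\subset\h$ be a torus. A {\it $\z$-pair} $(\lambda,y)$ consists of a spherical $\lambda$ and an element $y\in\g$, homogeneous of degree $1$, with $y^{[p]}=0$ and $[\z,y]=0$. It is {\it unstable} if $\supp(ly)$ is prenilpotent for some $l\in L_\lambda^\z$.

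\begin{theorem}\label{smith}
Every $0$-pair is unstable.
\end{theorem}
\begin{proof}
Suppose that $(\lambda,y)$ is not. We may assume $\lambda$ dominant. The points of $C_w$ fixed by $\lambda$ lie in $L_\lambda wo$, so $y$ vanishes at none of them. We claim that each $C^n$ is free over $H=k[y]/(y^p)$.

Since $y\in\n^+$, it induces a derivation of $B=k[C_w]$. At each fixed point there is a function $f$ which vanishes while $yf$ does not. There $y^{p-1}(f^{p-1})$ has the nonzero value $(p-1)!\,(yf)^{p-1}$. The graded ideal generated by $y^{p-1}B$ thus has no fixed point among its zeros. As $B$ is nonpositively graded, this ideal is $B$.

Write $1=\sum b_j\,y^{p-1}f_j$. Taking $p$-th powers gives $1=y^{p-1}f$, where $f=\sum b_j^p(y^{p-1}f_j)^{p-1}f_j$. Hence $b=y^{p-2}f$ satisfies $yb=1$. Consider a $B$-module with a compatible action of $H$. If $yv=0$, then $y^{p-1}(b^{p-1}v)=-v$, so the module is $H$-free. Now $H^n_{C_w}(\Omega_w,\cO)$ is filtered by the annihilators of the powers of the ideal of $C_w$, and the successive quotients are modules of this kind. This proves the claim.

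Free $H$-modules are injective, and $\Ext_H^{2n}(k,k)$ is nonzero in degree $-np$. By Corollary~\ref{ext}, for every $n$ there are $2n$ distinct positive roots of total degree at most $np$. This is impossible, because only finitely many positive roots have degree at most $p$.
\end{proof}

\begin{proposition}\label{reduction}
Suppose that all $\z$-pairs are unstable. If $[\z,x]=0$ and $x^{[p]}\in kx$, then $\z+kx$ is conjugate into $\gb^-$. If $x$ is toral, then $\z+kx$ is conjugate into $\h$.
\end{proposition}
\begin{proof}
Let $\mathcal G$ be the set of $g\in G$ such that $g\z$ is a $W$-conjugate of $\z$. We first find $g\in\mathcal G$ and a spherical $\lambda$ for which $gx$ has only components of degree $\leq0$. In finite type take $\lambda=0$.

Otherwise, for $\lambda$ in the Tits cone, let $\phi(\lambda)$ be the infimum of $\beta(\lambda)$ over the positive imaginary roots. This function is $W$-invariant. There are only finitely many positive imaginary roots which are minimal in $Q^+\simeq\mathbb N^I$. So on the dominant chamber $\phi$ is the minimum of finitely many roots. It is positive exactly on the interior of the Tits cone. For $g\in\mathcal G$ put
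\[
\phi_g=\sup\{\phi(\lambda):\lambda\text{ dominant},\ \beta(\lambda)\leq1\text{ for all }\beta\in\supp(gx)\}>0 .
\]
By Higman's lemma \cite{Hi}, any infinite sequence of finite subsets of $\mathbb N^I$ has two terms such that each element of the earlier one is bounded above by an element of the later one. Apply this to the sets $\supp(gx)\cap Q^+$. It shows that no infinite sequence of values $\phi_g$ is strictly increasing, so we can choose $g$ with $\phi_g$ maximal.

Suppose that $\phi_g<\infty$. By linear programming it is attained at a rational point $\lambda$, which is spherical. The component $y$ of $gx$ of degree $1$ commutes with $g\z$. Comparing components of degree $p$ shows that $y^{[p]}=0$. Hence $\supp(ly)\subset w\Delta^-$ for some $l\in L_\lambda^{g\z}$ and $w\in W$. Take $\rho^\vee$ with $\alpha_i(\rho^\vee)=1$ for all $i$. For small $\varepsilon>0$, the point $\lambda+\varepsilon w\rho^\vee$ of the Tits cone is still at most $1$ on $\supp(lgx)$, and $\phi$ is at least $\phi_g+\varepsilon$ there. Conjugating it into the dominant chamber contradicts maximality.

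Thus $\phi_g=\infty$. The linear program then has a rational recession direction $\lambda$ with $\phi(\lambda)>0$, and this $\lambda$ is as required. The component of $gx$ of degree $0$ is tangent to a Borel subgroup of $L_\lambda^{g\z}$. Conjugating by that group and then by $W$ proves the first assertion.

By the Chevalley involution, $\z+kx$ is also conjugate into $\gb^+$. The Birkhoff decomposition of $G$ then conjugates it into some $\gb^+\cap w\gb^-=\Lie(TU_w^+)$. Every torus of this Lie algebra is conjugate into $\h$.
\end{proof}

\begin{corollary}\label{single}
{\rm (a)} Every toral element of $\g$ is conjugate into $\h$.

{\rm (b)} Let $y^{[p]}=0$, and let $\Gamma$ be the rational span of the differences of elements of $\supp y$. Then $uy\in w\gb^-$ for some $w\in W$ and some $u\in U_w^-$ which is a product of elements $x_\beta(a)$ with $\beta\in\Gamma$. In particular, the $p$-map kills no nonzero imaginary root vector.
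\end{corollary}
\begin{proof}
Apply the last two results with $\z=0$. This gives (a), and shows in (b) that $y$ has a zero on some $X_v$. The subtorus of $T$ annihilated by $\Gamma$ preserves the line $ky$, so it fixes a zero $u^{-1}wo$ with $u\in U_w^-$. Then it centralizes $u$.
\end{proof}

\section{Brackets of real root vectors}

Let $\gamma,\alpha$ be nonproportional real roots with $n=-\langle\alpha,\gamma^\vee\rangle\geq0$. Let $q$ be the largest integer such that $\alpha-q\gamma$ is a root. The next lemma is standard; compare \cite{BP}.

\begin{lemma}\label{string}
One has $q\leq1$ and $[e_{-\gamma},[e_\gamma,e_\alpha]]=\pm(q+1)(q+n)e_\alpha$. If $q=1$ and $\beta=\alpha-\gamma$, then $\langle\gamma,\beta^\vee\rangle=-1$, the $\beta$-string through $\gamma$ is $\{\gamma,\alpha\}$, and $A$ is not symmetric.
\end{lemma}
\begin{proof}
A root $\beta=\alpha-j\gamma$ with $j>0$ is real and longer than $\alpha$, and
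\[
-\langle\gamma,\beta^\vee\rangle=\frac{(n+2j)\gamma^2}{\alpha^2+j(n+j)\gamma^2}.
\]
This lies in the interval $(0,2)$ for $j=1$ and in $(0,1)$ for $j=2$. The remaining assertions follow from $\mathfrak{sl}_2$-theory in $\g_{\mathbb C}$.
\end{proof}

\begin{proposition}\label{bracket}
Assume that $p\geq5$ or that $A$ is symmetric. If $\gamma,\alpha$ are real roots, $(\gamma,\alpha)\leq0$ and $\gamma+\alpha\in\Delta$, then $[e_\gamma,e_\alpha]\neq0$.
\end{proposition}
\begin{proof}
In a counterexample, $p$ divides $q+n>0$ by Lemma~\ref{string}. So $n\geq2$, and the same holds with $\gamma$ and $\alpha$ interchanged. Hence $\gamma+\alpha$ is imaginary. We may assume it positive.

\smallskip\noindent
{\it Case 1}: $q=1$. Then $p\geq5$. Put $\beta=\alpha-\gamma$ and $r=n+2\geq6$, so that $\beta^2=r\gamma^2$. The vectors $e_\gamma$ and $e_\beta$ both commute with their bracket $\pm e_\alpha$, whence $(e_\gamma+e_\beta)^{[p]}=0$. Since $2\gamma+\beta$ is positive imaginary, Corollary~\ref{single}(b) yields a real root $\beta'=(\beta-\gamma)/j$ with $j>0$. The integer $j$ divides $\langle\beta-\gamma,\beta^\vee\rangle=3$. But $\langle\gamma,\beta'^\vee\rangle=-j(r+2)/(2r+1)$ is not an integer for $j=1,3$.

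\smallskip\noindent
{\it Case 2}: $q=0$. Choose a counterexample with $|(\gamma,\alpha)|$ minimal and, subject to this, with $|\hgt(\gamma+\alpha)|$ minimal. Apply Corollary~\ref{single}(b) to $y=e_\gamma+e_\alpha$. After interchanging $\gamma$ and $\alpha$ if necessary, we get a real root $\beta$ with
\[
\alpha=\gamma+j\beta,\quad j\geq2,\qquad x_\beta(a)y\in w\gb^-,\quad a\neq0 .
\]
The midpoint of the segment from $\gamma$ to $\alpha$ has square $\leq0$. If all the roots $\gamma+i\beta$, $0\leq i\leq j$, were real, two consecutive ones would therefore have negative product. By Lemma~\ref{string} they would form the whole string, contrary to $j\geq2$.

Let $\gamma+i\beta$ be the first imaginary one. It lies in the same half of the light cone of our plane as $\gamma+\alpha$, so it is positive. Hence $x_\beta(a)y$ has no component of this weight, that is, $(\ad e_\beta)^{(i)}e_\gamma=0$. Lemma~\ref{string} shows that $i\leq2$. It also shows that for $i=2$ the pair $\beta,\gamma+\beta$ would be a counterexample as in Case 1. So $i=1$ and $\beta,\gamma$ is a counterexample. In particular $|(\beta,\gamma)|\geq\gamma^2$, and
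\[
|(\gamma,\alpha)|=j\,|(\beta,\gamma)|-\gamma^2\geq|(\beta,\gamma)| .
\]
Equality forces $j=2$ and $\gamma+\alpha=2(\gamma+\beta)$. Either way we contradict minimality.
\end{proof}

\section{Minimal pairs}

The next three sections prove the following result.

\begin{theorem}\label{pairs}
Let $p$ be admissible. If $p\geq5$, or $A$ is symmetric, or $A$ is affine, then every $\z$-pair is unstable, for every torus $\z\subset\h$.
\end{theorem}

Suppose not. Choose a $\z$-pair $(\lambda,y)$ which is not unstable and for which the real span $E$ of $\supp y$ has least dimension. A small generic change of $\lambda$ which keeps its values on $E$ can only shrink $L_\lambda$. So we may assume that all roots of $L=L_\lambda$ lie in $E$. Put
\[
L'=L_\lambda^\z,\qquad \cA=\{\nu\in E:\nu(\lambda)=1\},\qquad \cA_0=\{\nu\in E:\nu(\lambda)=0\}.
\]
By Theorem~\ref{smith} we have $L\neq T$, so $\dim E\geq2$. Call a point of $\cA$ {\it imaginary} if it is proportional to an imaginary root. For $l\in L'$ the polytope $\cP(ly)$ contains an imaginary point, by Lemma~\ref{prenil}. By minimality it has nonempty interior in $\cA$.

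\begin{lemma}
Every imaginary point of $\cA$ is interior to $\cP(y)$.
\end{lemma}
\begin{proof}
Let $\beta$ be such a point. There are only finitely many polytopes $\cP(ly)$. Choose a finite set $\mathcal B\ni\beta$ of imaginary points which meets all of them and is stable under the Weyl group of $L'$. Choose $e>0$ with $e\mathcal B\subset Q$. Let $V$ be the sum of the simple $L'$-modules with extreme weights in $-e\mathcal B$. Let $v_0\in V^{\oplus\dim V}$ be a basis of $V$, and let $v_1\in V$ be a nonzero vector of weight $-e\beta$. For $0\leq\tau\leq1$ and $l\in L'$ put
\[
P_\tau(l)=e\cP(ly)+(1-\tau)\cP(lv_0)+\tau\cP(lv_1)\subset\cA_0 .
\]
Each $P_0(l)$ contains $0$, because $\cP(lv_0)$ is the convex hull of $-e\mathcal B$. It suffices to show that $0$ is interior to every $P_\tau(l)$, since $P_1(1)=e(\cP(y)-\beta)$.

Otherwise take the least $\tau$ for which this fails. It is rational, all $P_\tau(l)$ contain $0$, and $0$ lies on a proper face of one of them, say $P_\tau(l_0)$. Up to a common positive factor, the $P_\tau(l)$ are the polytopes of the conjugates of a tensor $v=y^{\otimes n}\otimes v_0^{\otimes n_0}\otimes v_1^{\otimes n_1}$. By the Hilbert--Mumford criterion, $0\notin\overline{L'v}$.

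The part of $l_0v$ supported on the face is a limit of $T$-conjugates of $l_0v$. So its orbit closure also misses $0$. It has the form $y'^{\otimes n}\otimes v_0'^{\otimes n_0}\otimes v_1'^{\otimes n_1}$, where $y'$ is the part of $l_0y$ on a proper face of $\cP(l_0y)$. Hence every $\cP(ly')$ meets the convex hull of $\mathcal B$, and no $\supp(ly')$ is prenilpotent. Moreover $y'^{[p]}=0$ and $[\z,y']=0$. This contradicts the minimality of $E$.
\end{proof}

\begin{proposition}\label{cases}
The form is positive definite on $\cA_0$, and one of the following holds.

{\rm (a)} $E$ is positive semidefinite. Its radical is spanned by an imaginary root which is a combination, with positive coefficients, of all the roots in $\supp y$.

{\rm (b)} $E$ is nondegenerate and indefinite, $\dim E\leq4$, and $Q\cap E$ contains no nonzero isotropic vector.
\end{proposition}
\begin{proof}
By the last lemma and Lemma~\ref{prenil}, $\nu^2>0$ on the boundary of $\cP(y)$, while $\nu^2\leq0$ at some interior point. So $\nu^2$ is strictly convex on every line through that point, which proves the first assertion. The set $\{\nu\in\cA:\nu^2\leq0\}$ is therefore a ball in the interior of $\cP(y)$. If it is a single point, (a) holds.

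Otherwise $E$ is Lorentzian. Suppose that $Q\cap E$ has nonzero isotropic vectors, and let $\delta$ be one of least positive degree. It is a positive combination of all the vertices of $\cP(y)$. These are real roots spanning $E$. Since $\delta^2=0$, some vertex $\gamma$ has $(\gamma,\delta)>0$. Then $s_\gamma\delta$ is isotropic, lies in the same half of the light cone, and has smaller degree. This contradiction shows that $Q\cap E$ is anisotropic. By Meyer's theorem an indefinite rational form of rank at least $5$ is isotropic, so $\dim E\leq4$.
\end{proof}

\section{The semidefinite case}

We show that case (a) of Proposition~\ref{cases} does not occur. After conjugating by $W$, the radical of $E$ is spanned by the null root $\delta$ of an affine subdiagram $J$ \cite[Proposition 5.7]{Kac}. A root orthogonal to $\delta$ is supported either in $J$ or outside $J$. If $\supp y$ contained roots of the second kind, a positive combination of them would vanish. This is impossible, as they have degree $1$. So we may view $y$ as an element of $\cL$.

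Since $p$ is admissible, $p\neq m$ and $\cL\subset\dot\g\otimes k[s^{\pm1}]$. The weights of the larger algebra restrict to the root lattice of $J$. So the grading by $\lambda$ and the action of $\z$ extend to it. The weights vanishing on $\z$ are those in a subgroup $\Lambda$ of $\dot Q\oplus\Z\delta$, where $\dot Q$ is the root lattice of $\dot G$. Write $\Lambda\cap\Z\delta=e\Z\delta$, with $e=1$ or $p$.

The roots of $\dot G$ lying in $\Lambda+\Z\delta$ form a closed subsystem $\dot\Delta_1$. A linear section $\Z\dot\Delta_1\to\Lambda$ identifies the centralizer of $\z$ with $\dot\g_1\otimes k[s^{\pm e}]$, where $\dot\g_1\subset\dot\g$ is the subalgebra of maximal rank with roots $\dot\Delta_1$. Let $\mathfrak s$ be the Lie algebra of the simply connected group with root system $\dot\Delta_1$. As $p$ is not a torsion prime, $\mathfrak s$ embeds in $\dot\g_1$. It is an ideal, and the quotient is a torus. From $y^{[p]}=0$ we conclude that $y\in\mathfrak s\otimes k[s^{\pm e}]$.

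Let $M\subset\dot G(k[s^{\pm1}])$ be the reductive group generated by the maximal torus $\dot T$ and the root groups of degree $0$ with roots in $\Lambda$. Apply Theorem~\ref{smith} and Lemma~\ref{prenil} to the untwisted affine algebra of each component of $\dot\Delta_1$. We obtain an $M$-conjugate of $y$ whose $\dot T$-weights do not have $0$ in their convex hull. Hence $0\in\overline{My}$.

By \cite{Ke1}, the optimal destabilizing cocharacters of $y$ form a principal homogeneous space under the unipotent radical of a parabolic subgroup of $M$. The automorphism $\hat\sigma$ preserves these data and has order prime to $p$, so it fixes one such cocharacter. The identity component of $M^{\hat\sigma}$ has maximal torus $\dot T^\sigma$, and its root groups act on $\cL$ as root groups of $L'$. Conjugating the cocharacter into $\dot T^\sigma$, we find $l\in L'$ such that $\cP(ly)$ misses $\R\delta$. By Lemma~\ref{prenil} the pair $(\lambda,y)$ is unstable, a contradiction.

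\section{The anisotropic case}

Assume now case (b) of Proposition~\ref{cases}. Then $A$ is not affine, so $p\geq5$ or $A$ is symmetric.

Choose $l\in L$ for which the minimum $\varepsilon$ of the quadratic form on $\cP(ly)$ is as large as possible. Theorem~\ref{smith} gives $\varepsilon>0$. Let $\nu$ be the point where it is attained. Then $\supp(ly)$ lies in the half-space
\[
\cA^+=\{\mu\in\cA:(\mu,\nu)\geq\varepsilon\},
\]
on which $\mu^2\geq\varepsilon$, with equality only at $\nu$. Let $P\subset L$ be the parabolic subgroup whose roots satisfy $(\beta,\nu)\geq0$, and let $L_0\supset T$ be its Levi subgroup. Let $e$ be the part of $ly$ supported on the boundary of $\cA^+$.

The span of this boundary is positive definite of dimension at most $3$. The roots in it form a finite root system graded by $\lambda$, whose part of degree $0$ is the root system of $L_0$. After replacing $l$ by an element of $L_0l$, we may assume that
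\[
e=\sum_{\gamma\in\Pi}e_\gamma,\qquad\text{where no two elements of $\Pi$ differ by a root.}
\]
This follows by inspection of the gradings in rank at most $3$. Apart from characters, the modules of degree $1$ coming from an irreducible system are the natural modules of $SL_2$, $SL_3$, $Sp_4$ and $SO_5$, and
\[
S^2k^2,\quad S^3k^2,\quad S^2k^3,\quad k^2\otimes k^2,\quad k^2\otimes S^2k^2,\quad k^2\oplus k^2,\quad k^2\oplus S^2k^2 .
\]
The usual normal forms of their elements have the stated property. Symmetric powers and $SO_5$ occur only when $p\geq5$.

Thus $|\Pi|\leq3$, and $\Pi$ is a base of the finite root system $\Delta\cap\Z\Pi$. By the maximality of $\varepsilon$, the point $\nu$ lies in the convex hull of $\Pi$.

\begin{lemma}
The torus $l\z$ is not contained in $\Lie P$.
\end{lemma}
\begin{proof}
Otherwise some $l_1\in Pl$ has $l_1\z\subset\h$. Then $T$ and $l_1^{-1}Tl_1$ are maximal tori of $L'$, so $l_1\in N_L(T)L'$. The set $\supp(l_1y)\subset\cA^+$ is prenilpotent, so $(\lambda,y)$ would be unstable.
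\end{proof}

Take an element of $l\z$ outside $\Lie P$, and consider its lowest component for the grading by $(\cdot,\nu)$. This is a nonzero $\xi\in\Lie L$ with $[e,\xi]=0$, and $(\beta,\nu)$ is a negative constant on $\Xi=\supp\xi$. Choose $\xi$ with these properties and with $\Xi$ minimal. We record four facts.

\smallskip\noindent
(1) {\it The set $\Xi$ is a base of a finite root system, and $|\Xi|\leq3$.} Join two elements of $\Xi$ if their difference lies in $\Pi-\Pi$. The resulting graph is connected, by minimality. So differences of elements of $\Xi$ lie in $\Z\Pi$ and have degree $0$, and they are not roots. The elements of $\Xi$ therefore have pairwise nonpositive products. They lie in an open half-space of $\cA_0$, so they are linearly independent.

\smallskip\noindent
(2) {\it If $\gamma\in\Pi$, $\beta\in\Xi$ and $(\gamma,\beta)>0$, then $\gamma$ and $\beta$ span a positive definite plane.} Indeed, $\gamma-\tau\beta\in\cA^+$ for all $\tau\geq0$.

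\smallskip\noindent
(3) {\it Every root in $\Pi+\Xi$ has at least two decompositions $\gamma+\beta$.} As $[e,\xi]=0$, it suffices to see that $[e_\gamma,e_\beta]\neq0$. If $(\gamma,\beta)\leq0$ this is Proposition~\ref{bracket}. Otherwise $A$ is not symmetric, and by (2) the structure constant is $\pm1$, $\pm2$ or $\pm3$.

\smallskip\noindent
(4) {\it If all roots in $\Pi+\Xi$ are real, there are at least $|\Xi|$ of them.} In $\g_{\mathbb C}$ the element $\sum_\Pi e_\gamma$ belongs to an $\mathfrak{sl}_2$-triple whose semisimple element is a positive multiple of $\nu$. It acts injectively on vectors of negative weight, hence on the span of the $e_\beta$, $\beta\in\Xi$.

\smallskip
From now on $\gamma_i$ and $\beta_i$ denote elements of $\Pi$ and $\Xi$ respectively. In the next two lemmas $\mu$ is a root with exactly two decompositions
\[
\mu=\gamma_1+\beta_2=\gamma_2+\beta_1 ,
\]
and $\kappa=\beta_1-\gamma_1=\beta_2-\gamma_2$. The two corresponding brackets are then proportional.

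\begin{lemma}\label{acute}
If $\gamma_2+\beta_2\notin\Delta$ and $\langle\gamma_1,\gamma_2^\vee\rangle\geq-1$, then $(\gamma_2,\beta_2)>0$.
\end{lemma}
\begin{proof}
Otherwise $(\gamma_2,\beta_2)=0$ and $\kappa\notin\Delta$. So $e_{-\gamma_2}$ commutes with $e_{\gamma_1}$ and $e_{\beta_2}$, and hence with $[e_{\gamma_2},e_{\beta_1}]$. We have
\[
n=-\langle\beta_1,\gamma_2^\vee\rangle=2-\langle\gamma_1,\gamma_2^\vee\rangle\in\{2,3\}.
\]
Lemma~\ref{string} forces $p\leq3$. Thus $A$ is symmetric and $n=p$. If $n=2$, then $\mu^2=0$, contrary to anisotropy.

Let $n=p=3$. Then $\mu^2=-2$, $(\gamma_i,\beta_i)=0$ for $i=1,2$, and both $\{\gamma_1,\gamma_2\}$ and $\{\beta_1,\beta_2\}$ are of type $A_2$. The parts of $e$ and $\xi$ supported on these pairs commute and are killed by the $p$-map. Apply Corollary~\ref{single}(b) to their sum. As $\mu$ is positive imaginary, we get a real root in the span of $\zeta=\gamma_1-\gamma_2$ and $\kappa$. Now $\zeta^2=6$, $\kappa^2=4$ and $(\zeta,\kappa)=0$. So this root is $a\zeta/6+b\kappa/4$ with $a,b\in\Z$ and $2a^2+3b^2=24$. This equation has no solution.
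\end{proof}

\begin{lemma}\label{parallelogram}
Suppose that $\gamma_i+\beta_i\notin\Delta$ for $i=1,2$. Then $\mu$ and $\kappa$ are real roots. Scale the form so that $\kappa^2=2$, and put $r_i=(\beta_i^2-\gamma_i^2)/2$. Then $\min(\gamma_i^2,\beta_i^2)=2$ and $(\kappa,\gamma_i)=r_i-1$, and one of the following holds:

{\rm (i)} $r_1+r_2=0$ and $(\gamma_1,\gamma_2)=(\beta_1,\beta_2)=0$;

{\rm (ii)} $\{r_1,r_2\}=\{0,1\}$, $(\gamma_1,\gamma_2)=-1$ and $(\beta_1,\beta_2)=0$;

{\rm (iii)} $\{r_1,r_2\}=\{0,-1\}$, $(\gamma_1,\gamma_2)=0$ and $(\beta_1,\beta_2)=-1$.
\end{lemma}
\begin{proof}
Lemma~\ref{acute}, applied with $\gamma_2^2\geq\gamma_1^2$, shows that $\kappa$ is a root. Hence $(\gamma_i,\beta_i)>0$ for both $i$. By (2), $\kappa$ has the length of the shorter of $\gamma_i$ and $\beta_i$. Thus $\gamma_i^2=2g_i$ and $\beta_i^2=2b_i$, with $g_i,b_i\in\{1,2,3\}$ and $\min(g_i,b_i)=1$. Expanding gives $(\kappa,\gamma_i)=r_i-1$ and
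\begin{gather*}
(\beta_1,\beta_2)=(\gamma_1,\gamma_2)+r_1+r_2,\\
\mu^2/2=b_1+b_2-1+(\gamma_1,\gamma_2)=g_1+g_2-1+(\beta_1,\beta_2).
\end{gather*}
Here $(\gamma_1,\gamma_2)$ is $0$ or $-\max g_i$, and $(\beta_1,\beta_2)$ is $0$ or $-\max b_i$.

If both are nonzero, then $2\max b_i+\min b_i=2\max g_i+\min g_i$. This forces both minima to be $1$ and the maxima to agree. Then $\mu^2=0$, which is excluded. So one of the two products vanishes, and $\mu^2>0$.

If both vanish, we have (i). If only $(\beta_1,\beta_2)$ vanishes, then $r_1+r_2=\max g_i$. In that case $r_2<0$ would give $r_1=1-2r_2\geq3$, and similarly for $r_1<0$. So $r_1,r_2\geq0$ and (ii) holds. The remaining case gives (iii).
\end{proof}

We now go through the possible shapes of $\Xi$. Note that if $\mu=\gamma+\beta\in\Pi+\Xi$ is imaginary, then $(\mu,\gamma)\leq0$, because
\[
0<\beta^2=\mu^2+(1-\langle\mu,\gamma^\vee\rangle)\gamma^2 .
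\]
Likewise $(\mu,\beta)\leq0$.

If $|\Xi|=1$, then (3) contradicts (4). If $|\Xi|=2$, then by (3) there is at most one root in $\Pi+\Xi$. It is real by Lemma~\ref{parallelogram}, again contrary to (4). So $|\Xi|=3$. By connectedness and linear independence, $|\Pi|=3$, and a suitable numbering puts us in one of three cases.

\smallskip\noindent
{\it Case 1}: $\gamma_i+\beta_i=\mu$ for $i=1,2,3$. The other sums are not roots, by (3). So $\mu$ is imaginary by (4), and $(\gamma_i,\beta_j)\geq0$ for $i\neq j$. If $(\gamma_i,\gamma_j)=0$, then $(\mu,\gamma_i)=(\beta_j,\gamma_i)\geq0$, and hence $(\mu,\gamma_i)=0$. A Dynkin diagram contains no triangle. So $\mu$ is orthogonal to two of the $\gamma_i$ and, in the same way, to two of the $\beta_i$. Some index occurs in both pairs, so $\mu^2=0$, a contradiction.

\smallskip\noindent
{\it Case 2}: $\mu=\gamma_1+\beta_2=\gamma_2+\beta_1$ and $\mu'=\gamma_1+\beta_1=\gamma_3+\beta_3$. The other sums are not roots. If $\mu'$ is a root, it is real by Lemma~\ref{parallelogram}. So $\mu$ is imaginary by (4). Since $\beta_3=\mu+\gamma_1-\gamma_2-\gamma_3$, we have
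\[
0\leq\langle\beta_3,\gamma_2^\vee\rangle\leq\langle\gamma_1,\gamma_2^\vee\rangle-2-\langle\gamma_3,\gamma_2^\vee\rangle .
\]
As $\Pi$ is of finite type, this forces $(\gamma_1,\gamma_2)=0$. Lemma~\ref{acute} now gives $(\mu,\gamma_2)=(\beta_2,\gamma_2)>0$, a contradiction.

\smallskip\noindent
{\it Case 3}: $\beta_i-\gamma_i=\kappa$ for $i=1,2,3$. By (3), (4) and Lemma~\ref{parallelogram}, the three sums $\kappa+\gamma_i+\gamma_j$, $i\neq j$, are roots, and that lemma applies to each. Up to renumbering and interchanging $\Pi$ and $\Xi$, it leaves the possibilities
\[
(r_1,r_2,r_3)=(0,0,0),\quad(-1,0,0),\quad(-1,1,0).
\]
The orthogonal projection of $\kappa$ to $\R\Pi$ then has square $3/2$, $2$, $5/3$ respectively. As $\kappa^2=2$, the span of $\Pi\cup\Xi$ is positive semidefinite. But this span is $E$: the linear forms $\lambda$ and $(\cdot,\nu)/\varepsilon$ agree on $\Pi$ and differ on $\Xi$, so it has dimension $4$. This contradiction completes the proof of Theorem~\ref{pairs}. \qed

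\section{Tori which are not conjugate into $\h$}

\begin{proposition}\label{bad}
In each of the following cases, $\g$ has a torus which is not conjugate into $\h$:

{\rm (a)} $A$ has an untwisted affine subdiagram $J$ of type $D$, $E$, $F$ or $G$ with a dual label divisible by $p$;

{\rm (b)} $J=I$ is of type $A_{2\ell}^{(2)}$, $E_6^{(2)}$ or $D_4^{(3)}$, and $p=m$.
\end{proposition}
\begin{proof}
We read off three facts from the diagrams.

First, there are a node $i\in J$ with $ma_i=a_i^\vee=p$ and a toral $z\in\h$ with $\alpha_j(z)=\delta_{ij}$ for $j\in J$. In (a), the affine node begins a chain with labels $1,2,\dots,p$. Take its last node as $i$, and let $z=\sum a_jh_j$, summed over the other nodes of the chain. In (b), take for $i$ the long end node; the simple roots are linearly independent on $\h$.

Second, the connected components $K$ of $\{j\in J:p\nmid a_j^\vee\}$ are of type $A_{p-1}$.

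Third, some $h\in\sum_{j\in J}\mathbb F_ph_j$ has $\alpha_j(h)=1$ for all $j$ in these components. For odd $p$ take $\operatorname{diag}(p-1,\dots,1,0)$ in each $\mathfrak{sl}_p$. For $p=2$ take a sum of coroots of neighbouring nodes.

Let $\gl$ be the span of the $h_j$, $j\in J$, and the root spaces of $J\setminus\{i\}$. The coefficient of $\alpha_i$ in the weight of $t$ is $p$. So the natural map $\pi:\gl\otimes R\to\cL$ has kernel $Rc$, and its image is the centralizer of $z$. We have $c=\sum_Kb_K1_K$, where $1_K$ is the identity matrix in the copy of $\mathfrak{sl}_p$ attached to $K$. In $\gl\otimes R$ put
\[
y=\sum_K\bigl(E_{12}+\dots+E_{p-1,p}+b_KtE_{p1}\bigr)_K,\qquad\tilde x=h+y .
\]
Then $y^{[p]}=tc$ and $[h,y]=y$. Jacobson's formula gives $\tilde x^{[p]}-\tilde x=tc$. Lift $\pi(\tilde x)$ to $x\in\g_J$. By the same formula $x^{[p]}-x\in kc$, so $c$, $z$ and $x$ span a torus.

Suppose that it is conjugate into $\h$. Then it has a common zero $uwo$ with $u\in U_w^-$. As in Corollary~\ref{single}, we may assume that $u$ involves only roots of $J$. Since $u^{-1}z-z\in\Lie U_w^-\cap w\gb^-=0$, the element $u$ involves only roots vanishing on $z$. Its action therefore lifts to a restricted $R$-linear automorphism of $\gl\otimes R$ fixing $c$.

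From $u^{-1}x\in w\gb^-$ we get $u^{-1}\tilde x=x'+fc$, where $f\in R$ and the weights of $x'$ lie in $-wQ^+$. The weights of
\[
x'^{[p]}-x'=(t-f^p+f)c
\]
also lie in $-wQ^+$, which contains no positive multiple of $\delta$. Hence $t-f^p+f\in k[t^{-1}]$. Looking at the top degree of $f$ shows that this is impossible.
\end{proof}

\section{Diagonalizable subalgebras}

To pass from tori to MADs we need to control the centre.

\begin{proposition}\label{centre}
If $A$ is indecomposable of indefinite type, the centre of $\g$ lies in $\h$.
\end{proposition}
\begin{proof}
The centre is graded, so by symmetry it suffices to show that its intersection $Z$ with $\n^+$ is zero. Suppose not. The weights of $Z$ are imaginary, so $Z$ is $G$-stable. The $p$-map is injective on $Z$ by Corollary~\ref{single}. Consider the nonzero $G$-module $M=Z/Z^{[p]}$. Let $D(x)$ be the dimension of its part of height $\leq x$, and let $N(x)$ be the number of positive real roots of height $\leq x$.

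\smallskip\noindent
{\it Step 1}: $D(x)\leq2N(2x)$. Lift a homogeneous basis of that part to $z_1,\dots,z_n\in Z$. The elements $z_j^{[p^e]}$ are linearly independent, so the $z_j$ generate a polynomial Hopf algebra $H$. It lies in the graded dual of $k[\bU^w]$ for every $w$. A connected graded Hopf algebra is free over any graded Hopf subalgebra. So each $C^j$ is a direct sum of graded duals of free $H$-modules, and Corollary~\ref{ext} applies with $\lambda=\rho^\vee$. The top group $\Ext^n_H(k,k)$ has degree $-\sum\hgt z_j$. We obtain $nx\geq2x(n-N(2x))$, as claimed.

\smallskip\noindent
{\it Step 2}: There is $P$ such that $D(Px)/N(x)\to\infty$. Let $\mu$ be a weight of $M$ of least height, and choose nonzero vectors $v_\nu\in M_\nu$ for $\nu\in W\mu$. In indefinite type no nonzero element of $Q^+$ is $W$-invariant, so $W\mu$ is infinite. As the diagram is connected, no $h_i$ vanishes on all of $W\mu$. Choose a power $P$ of $p$ such that no $h_i$ vanishes modulo $P$ on all of $W\mu$.

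Divide $W\mu$ into classes modulo $PQ$. These are finite in number and permuted transitively, so each is infinite. For every real root $\gamma$ there is a class on which $\langle\nu,\gamma^\vee\rangle$ is exactly divisible by a fixed power $q<P$ of $p$. Let $a$ be the number of possible pairs consisting of a class and such a $q$.

Fix $K$, and select $K$ weights in each class. For a given $x$, a single pair serves for at least $N(x)/a$ positive real roots $\gamma$ of height $\leq x$. Discard those whose height does not exceed that of every selected weight; their number is bounded independently of $x$. For the remaining $\gamma$ and the selected $\nu$ in our class, $v_\nu$ is killed by all positive divided powers of $e_{-\gamma}$. Hence
\[
e_{-\gamma}^{(q)}e_\gamma^{(q)}v_\nu=\pm\binom{-\langle\nu,\gamma^\vee\rangle}{q}v_\nu\neq0 .
\]
Suppose that $\nu+q\gamma=\nu'+q\gamma'$ with $\gamma\neq\gamma'$. Then $\gamma-\gamma'\in pQ$ is not a real root. Nor is it imaginary. Indeed, if $\nu'-\nu$ were, say, positive imaginary, then an element of $W$ taking $\nu'$ to $\mu$ would take $\nu$ below $\mu$. So $e_{-\gamma'}^{(q)}$ commutes with $e_\gamma^{(q)}$ and kills $e_\gamma^{(q)}v_\nu$.

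It follows that the vectors $e_\gamma^{(q)}v_\nu$ are linearly independent. For large $x$ they have height at most $Px$. Thus $\liminf D(Px)/N(x)\geq K/a$, and $K$ was arbitrary.

\smallskip
The two steps give $N(2Px)/N(x)\to\infty$. This contradicts the bound $N(x)\leq(x+1)^{|I|}$.
\end{proof}

\begin{lemma}\label{finite}
Let $\gm\subset\g$ be diagonalizable. If $A$ is affine, then $\dim\ad\gm$ is bounded in terms of $A$. If $p>|a_{ij}|$ for all $i\neq j$, then $\ad\gm$ is finite dimensional. In either case, if the centre of $\g$ lies in $\h$, then $\gm$ is contained in a torus.
\end{lemma}
\begin{proof}
Let $A$ be affine. The subalgebra $\gm\cap\g_I$ has codimension at most $1$ in $\gm$ and acts $R$-linearly on $\cL$. Its number of weights there is at most the rank of $\cL$. An element on which these weights vanish is ad-nilpotent on $\g$, and so is central.

In the second case it suffices to show that the subalgebra $u'\subset u(\n^+)$ generated by the simple root vectors $e_i$ is all of $u(\n^+)$; compare \cite[6.11]{Ro}. Indeed, $\h$ and the $e_{\pm\alpha_i}$ lie in the sum of finitely many weight spaces of $\gm$, and the common kernel of these weights is then central.

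The assumption on $p$ makes $u'$ stable under all $(\ad e_i)^{(n)}$. Let $v$ generate the Weyl module of lowest weight $-(p-1)\rho$, where $\rho(h_i)=1$. As $e_i^{(n)}v=0$ for $n\geq p$, the subspace $u'v$ is stable under $\cU^+$, and is the whole module. By the Weyl--Kac formula, the character of this module is that of $u(\n^+)$ up to a shift. Hence $u'=u(\n^+)$.

For the last assertion, apply what we have proved to the restricted subalgebra generated by $\gm$. It is diagonalizable, hence finite dimensional. An element of it killed by the $p$-map is central, so it lies in $\h$ and is zero.
\end{proof}

\section{The conjugacy theorems}

\begin{theorem}\label{main}
Let $A$ be symmetrizable, and assume that $p\geq5$ or that $A$ is symmetric. Then every torus of $\g$ is conjugate into $\h$ if and only if $p$ divides no dual label of an affine subdiagram of $A$. In particular, this holds whenever $p\geq7$.
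\end{theorem}
\begin{proof}
Let $p$ be admissible. Write a nonzero torus as $\z+kx$, with $x$ toral and $\z$ a torus of smaller dimension. By induction we may assume $\z\subset\h$. Now apply Theorem~\ref{pairs} and Proposition~\ref{reduction}. If $p$ is not admissible, our assumption forces the offending subdiagram to be of type $D^{(1)}$ or $E^{(1)}$, and Proposition~\ref{bad}(a) applies.
\end{proof}

\begin{corollary}\label{indefinite}
Assume in addition that $A$ is indecomposable of indefinite type and that $p>|a_{ij}|$ for $i\neq j$. Then every diagonalizable subalgebra of $\g$ is conjugate into $\h$ if and only if $p$ is admissible.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{main}, Proposition~\ref{centre} and Lemma~\ref{finite}.
\end{proof}

\begin{theorem}\label{affine}
Let $A$ be affine of type $X_N^{(m)}$, and let $p$ be arbitrary. All MADs of $\g$ are conjugate to $\h$ if and only if $p$ divides neither a dual label of $A$ nor the determinant of the Cartan matrix of $X_N$. Equivalently, $p$ is not in the table of the Introduction.
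\end{theorem}
\begin{proof}
By Lemma~\ref{finite}, every diagonalizable subalgebra lies in a MAD. So we must decide whether all diagonalizable subalgebras are conjugate into $\h$.

Suppose that $p$ is not in the table. Then $p\neq m$ and $\dot\g$ has trivial centre. So does $\cL$, and the centre of $\g$ lies in $\h$. By Lemma~\ref{finite}, every diagonalizable subalgebra lies in a torus. Since Theorem~\ref{pairs} covers affine matrices, the induction in the proof of Theorem~\ref{main} conjugates this torus into $\h$.

Suppose that $p$ is in the table. Outside the cases of Proposition~\ref{bad}, there are two possibilities. The first is that $p\neq m$ and $p$ divides the determinant. Then the centre of $\dot\g$ contains an eigenvector of $\sigma$. The second is that $p=2$ and the type is $A_{2\ell-1}^{(2)}$ or $D_{\ell+1}^{(2)}$. Then the subalgebra of type $C_\ell$ or $B_\ell$ obtained by deleting the affine node has a nonzero central element in $\h$, on which all roots vanish.

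In both cases $\cL$ has a nonzero homogeneous central element. Multiplying by a power of $t$, we may give it the weight $j\delta$ with $j>0$ and $p\mid j$. Its lift $v\in\g_{j\delta}$ satisfies $[v,\g]\subset kc$. So $v^{[p]}$ is central in $\g$, and it is nonzero by Corollary~\ref{single}. The line $kv^{[p]}$ is diagonalizable. It is not conjugate into $\h$, since $G$ fixes the central elements of $\h$.
\end{proof}

\begin{remark}
The assumption in Theorem~\ref{main} cannot simply be dropped. Let $p=2$ and $A=\left(\begin{smallmatrix}2&-5\\-1&2\end{smallmatrix}\right)$, which has no affine subdiagram. The real roots $\gamma_1=\alpha_1$ and $\gamma_2=\alpha_1+\alpha_2$ have imaginary sum, and
\[
[e_{\gamma_1},e_{\gamma_2}]=\pm2(\ad e_1)^{(2)}e_2=0 .
\]
As $\det A=-1$, there are toral $z_1,z_2\in\h$ with $\gamma_i(z_j)=\delta_{ij}$. The elements $z_i+e_{\gamma_i}$ span a torus. If it were conjugate into $\h$, it would have a common zero on some $X_v$. So would $ke_{\gamma_1}+ke_{\gamma_2}$, which is a limit of its $T$-conjugates. That space would then have a $T$-fixed zero $wo$. This is impossible, since $\gamma_1+\gamma_2\notin w\Delta^-$.
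\end{remark}

\end{document}
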